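\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{assump}[thm]{Assumption}

\setlist[enumerate]{label={(\roman*)},font=\upshape}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{The spread and generating graph of an infinite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating graph $\Gamma(G)$ of a group $G$ has vertex set $G \setminus \{1\}$, and its edges are the generating pairs of $G$. Burness, Guralnick and Harper proved that if $G$ is finite and each nontrivial element lies in a generating pair, then any two nontrivial elements have a common generating partner. In other words, no finite group has spread $1$. We settle the corresponding problem for infinite groups, by constructing continuum many simple groups of spread exactly $1$. The construction also yields $2$-generated simple groups of spread $0$. In addition, we prove that $\Gamma(G)$ can have arbitrarily many nontrivial connected components, even when $G$ is finitely presented and metabelian. Hence the swap conjecture fails for $2$-generated groups.
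\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Once a group $G$ is known to be $2$-generated, it is natural to ask how its generating pairs are distributed. One measure of this is the \emph{spread} $s(G)$, introduced by Brenner and Wiegold \cite{BW}. This is the supremum of the integers $k \ge 0$ such that, for all $x_1,\ldots,x_k \in G \setminus \{1\}$, there exists $y \in G$ with $\langle x_i,y \rangle = G$ for each $i$. Thus $s(G) \ge 1$ if and only if each nontrivial element lies in a generating pair, and in this case every proper quotient of $G$ is cyclic.

Finer information is recorded by the \emph{generating graph} $\Gamma(G)$, whose vertices are the nontrivial elements of $G$, with distinct vertices $x$ and $y$ joined if $\langle x,y \rangle = G$. We write $\Gamma^+(G)$ for the graph obtained from $\Gamma(G)$ by deleting its isolated vertices.

Brenner and Wiegold \cite[Problem 1.04]{BW} asked which finite groups have spread exactly $1$. Burness, Guralnick and Harper answered this question, using the classification of finite simple groups.

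\begin{thm}[{\cite[Theorem 1, Corollaries 2 and 6]{BGH}}]
\label{thm:bgh}
Let $G$ be a finite group. If every proper quotient of $G$ is cyclic, then $s(G) \ge 2$. Hence $s(G) \ne 1$, and $\Gamma(G)$ either has an isolated vertex or is connected with diameter at most $2$.
\end{thm}

Much less is known about infinite groups; see \cite{Harper} for a survey. Guba \cite{Guba} constructed a finitely generated simple group that is not $2$-generated, while Donoven and Harper \cite{DH} showed that Thompson's group $V$ and many of its relatives have positive spread. Cox \cite{Cox} found non-simple $2$-generated groups of spread $0$ with every proper quotient cyclic, as well as two infinite groups whose spread is finite and at least $2$. To our knowledge, it has remained open whether any group has spread $1$. Our first main theorem resolves this problem, and also extends Cox's result on spread $0$ to simple groups.

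\begin{thm}
\label{thm:spread}
Let $\sigma \in \{0,1\}$. Then there exist $2^{\aleph_0}$ pairwise non-isomorphic $2$-generated, torsion-free simple groups $G$ with $s(G) = \sigma$. If $\sigma = 1$, then these groups can be chosen so that $\Gamma(G)$ is connected, with diameter greater than $2$.
\end{thm}

A related problem asks whether $\Gamma^+(G)$ is connected for every $2$-generated group $G$. Crestani and Lucchini \cite{CL} proved that this is so if $G$ is finite and soluble, and the diameter is then at most $3$ \cite{Lucchini}. See \cite{LN} for results on insoluble finite groups. Acciarri and Lucchini proved connectedness for infinite abelian groups \cite{AL}, and found a disconnected example in the different setting of topological generation of profinite groups \cite{ALprof}.

For abstract groups, connectedness would follow from the case of pairs in the \emph{swap conjecture} of Tennant and Turner \cite{TT}. This conjecture predicts that any two generating tuples of the same length are linked by a sequence of generating tuples, with one entry changed at each step. Roman'kov \cite{Romankov} disproved it for the free metabelian group of rank $3$, but we know of no earlier counterexample for pairs. Our second main theorem supplies such examples.

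\begin{thm}
\label{thm:components}
For each positive integer $n$, there exists a $2$-generated, finitely presented metabelian group $G \le \mathrm{GL}(2,\Q)$ such that $\Gamma^+(G)$ has at least $n$ connected components.
\end{thm}

Our constructions share two features with Freedman's study \cite{Freedman} of the non-commuting, non-generating graph, which treats finite and infinite groups together. A recurring configuration there is a pair of subgroups whose intersection is maximal in each, so that elements on the two sides can be linked through the intersection \cite[Lemma 2.10]{Freedman}. To prove Theorem~\ref{thm:spread}, we form the free amalgam of such a pair, and use the links to force generation instead of avoiding it. The groups in Theorem~\ref{thm:components} have the other shared feature, a normal subgroup with non-cyclic quotient \cite[Lemma 2.8]{Freedman}.

We draw on several older ideas. Camm \cite{Camm} first obtained simple groups by matching bases of infinitely generated subgroups of two free groups. Our shortening arguments on trees are of Nielsen type, as in \cite{CM,KW}. The use of the commutator as an invariant of a generating pair goes back to Higman (see \cite{Neumann}), and Guyot \cite{Guyot} used units of rings to classify generating pairs of certain metabelian groups.

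In \S\ref{sec:prelims}, we collect facts about trees, free groups and ordered sets. We show in \S\ref{sec:amalgams} that a certain class of amalgamated free products contains no group of spread greater than $1$. The factors of our amalgams are built in \S\ref{sec:free}, and are glued together in \S\ref{sec:simple} to prove Theorem~\ref{thm:spread}. Finally, \S\ref{sec:metabelian}, which is independent of \S\ref{sec:prelims}--\ref{sec:simple}, contains the proof of Theorem~\ref{thm:components}.

\section{Preliminaries}
\label{sec:prelims}

All group actions are on the right, and $x^g := g^{-1}xg$. We begin with the ping-pong lemma.

\begin{lem}
\label{lem:pingpong}
Let $y$ and $z$ be elements of a group acting on a set, and let $U$ and $V$ be disjoint non-empty subsets of this set. If $Uz^n \subseteq V$ and $Vy^n \subseteq U$ for all $n \in \Z \setminus \{0\}$, then $\langle y,z \rangle$ is free of rank $2$.
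\end{lem}

Suppose that a group acts on a tree $T$ without inverting any edge. For a group element $g$, let $\ell(g)$ be the minimum of the distances $d(v,vg)$ over all vertices $v$, and let $T_g$ be the subtree induced by the vertices that attain this minimum. We call $g$ \emph{elliptic} if $\ell(g) = 0$, so that $T_g$ is its fixed tree, and \emph{hyperbolic} otherwise.

\begin{prop}[{see \cite[\S I.6.4]{Serre} and \cite[\S\S1--2]{CM}}]
\label{prop:trees}
Let $g$ and $h$ be elements of a group acting on a tree $T$ without inversions.
\begin{enumerate}
\item \label{trees1} If $g$ is hyperbolic, then $T_g$ is a line, along which $g$ translates by $\ell(g)$. Moreover, $g^n$ is hyperbolic and $T_{g^n} = T_g$ for all $n \ne 0$.
\item \label{trees2} Let $e$ be a directed edge. If $e$ and $eg$ are distinct and point in the same direction along some line, then $g$ is hyperbolic and $T_g$ contains both edges.
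\item \label{trees3} If $g$ and $h$ are hyperbolic, and $T_g \cap T_h$ contains no path of length $\min\{\ell(g),\ell(h)\}$, then $\langle g,h \rangle$ is free of rank $2$.
\end{enumerate}
\end{prop}

By a \emph{root} in a free group, we mean a nontrivial element that is not a proper power. The following facts are standard; see \cite{NeumannOrd} for (i), and \cite{LS} for (ii) and (iii).

\begin{prop}
\label{prop:free}
Let $F$ be a free group.
\begin{enumerate}
\item \label{free1} Some total order on $F$ is invariant under both left and right multiplication.
\item \label{free2} Each nontrivial element of $F$ is a positive power of a root. If $r$ is a root, then $C_F(r) = \langle r \rangle$, and this subgroup contains no conjugate of $r$ other than $r$.
\item \label{free3} Let $\Sigma$ be the Schreier graph of a transitive $F$-set with respect to a basis for $F$, and let $o$ be a vertex. Reading edge labels identifies $\pi_1(\Sigma,o)$ with the stabiliser of $o$. If $\Sigma_0$ is a connected subgraph containing $o$, then each basis for $\pi_1(\Sigma_0,o)$ extends to a basis for this stabiliser.
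\end{enumerate}
\end{prop}

For any group $F$, an \emph{ordered $F$-set} is a totally ordered set on which $F$ acts by order-preserving bijections. We will often use the fact that if $g \in F$ moves a point $p$ of such a set, then the sequence $(pg^j)_{j \in \Z}$ is strictly monotone. In particular, $g$ and $g^n$ have the same fixed points whenever $n \ne 0$. A subgroup of $F$ is \emph{relatively convex} if it is the stabiliser of a point in some ordered $F$-set (see \cite{ADS}).

\begin{lem}
\label{lem:extend}
Let $\Delta$ be a non-empty countable ordered $F$-set, and let $f$ be an order-preserving injection from a subset of $\Delta$ to $\Delta$. Additionally, let $\langle t \rangle$ be infinite cyclic. Then $\Delta$ embeds, as an ordered $F$-set, in an ordered $(F * \langle t \rangle)$-set $\Delta^*$ on which $t$ extends $f$. Moreover, we can choose $\Delta^*$ so that each element of $F$ with no fixed point in $\Delta$ has no fixed point in $\Delta^*$.
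\end{lem}

\begin{proof}
Order $\Delta \times \Q$ lexicographically, let $F$ act on the first coordinate, and identify $\Delta$ with $\Delta \times \{0\}$. Write $f$ as the union of a chain $f_1 \subseteq f_2 \subseteq \cdots$ of maps with finite domains. As $\Delta \times \Q$ is a countable dense order without endpoints, each $f_i$ extends to an order-preserving bijection $t_i$ of $\Delta \times \Q$.

Let $\Delta^*$ be the ultrapower of $\Delta \times \Q$ with respect to a non-principal ultrafilter on the positive integers, with $\Delta$ embedded diagonally. Let $F$ act diagonally, and let $t$ act as $t_i$ in the $i$-th coordinate. Each point in the domain of $f$ lies in the domain of all but finitely many $f_i$, and so $t$ extends $f$. An element of $F$ with no fixed point in $\Delta$ changes every coordinate of every sequence, and so has no fixed point in $\Delta^*$.
\end{proof}

\section{Amalgams over relatively convex subgroups}
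\label{sec:amalgams}

Here, we bound the spread of each group that satisfies the following assumption.

\begin{assump}
\label{assump:amalgam}
Assume that $G = A *_C B$ is not a free group, and that $C$ is a proper, relatively convex subgroup of each of $A$ and $B$. Let $T$ be the Bass--Serre tree of this amalgam.
\end{assump}

The group $G$ is transitive on the edges of $T$. It has two orbits on vertices, the \emph{$A$-vertices} and the \emph{$B$-vertices}, and each edge has one end in each orbit. Thus $G$ fixes no vertex and inverts no edge, and $\ell(g)$ is even for all $g \in G$.

The edges at the vertex with stabiliser $A$ correspond to the right cosets of $C$ in $A$, and similarly for $B$. We can therefore fix a total order on the edges at each vertex of $T$, in such a way that $G$ preserves this family of orders. Each vertex lies on at least two edges, which its stabiliser permutes transitively. Hence none of these orders has a largest or smallest element.

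\begin{lem}
\label{lem:meet}
Let $G$ and $T$ be as in Assumption~\ref{assump:amalgam}.
\begin{enumerate}
\item \label{meet1} $T_{g^n} = T_g$ for all $g \in G$ and $n \ne 0$.
\item \label{meet2} If $G = \langle y,z \rangle$, then $T_y \cap T_z \ne \varnothing$, and at least one of $y$ and $z$ is hyperbolic.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Proposition~\ref{prop:trees}\ref{trees1}, we may assume that $g$ is elliptic, so that $T_g \subseteq T_{g^n}$. If this inclusion is proper, then some edge $e$ of $T_{g^n}$ has exactly one end $v$ in $T_g$. Since $g$ preserves the order on the edges at $v$, and $g^n$ fixes $e$, the element $g$ also fixes $e$. This is a contradiction.

\medskip

\noindent (ii) Suppose that $T_y \cap T_z = \varnothing$. Deleting an edge of the shortest path between these subtrees splits $T$ into components $U \supseteq T_y$ and $V \supseteq T_z$. Then $V$ lies in a single component $K$ of $T \setminus T_y$, and $K$ is joined to $T_y$ by a unique edge. For $n \ne 0$, part (i) shows that $y^n$ moves this edge. Hence $Ky^n \cap K = \varnothing$, and so $Vy^n \subseteq U$. Similarly, $Uz^n \subseteq V$. Thus $G$ is free by Lemma~\ref{lem:pingpong}, a contradiction.

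Therefore $T_y \cap T_z \ne \varnothing$. As $G$ fixes no vertex, $y$ and $z$ are not both elliptic.
\end{proof}

\begin{lem}
\label{lem:edge}
Let $G$ and $T$ be as in Assumption~\ref{assump:amalgam}. Suppose that $G = \langle y,z \rangle$, where $z$ is elliptic and $\ell(y) \le \ell(yz^n)$ for all $n \in \Z$. Then $z$ fixes an edge of $T_y$.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:meet}\ref{meet2}, $y$ is hyperbolic and $T_y \cap T_z$ is a single vertex $v$. Let $p$ and $q$ be the neighbours of $v$ in $T_y$, with $y$ translating from $p$ towards $q$. By Lemma~\ref{lem:meet}\ref{meet1}, $z^n$ fixes neither $p$ nor $q$ when $n \ne 0$. If $qz^n = p$ for some $n$, then $yz^n$ maps $qy^{-1}$ to $p$, and so
\[
\ell(yz^n) \le d(qy^{-1},p) = \ell(y)-2,
\]
contrary to our hypothesis. It follows that $\{p,q\}z^n \cap \{p,q\} = \varnothing$ for all $n \ne 0$.

Let $U$ be the union of the components of $T \setminus \{v\}$ that contain $p$ and $q$, and let $V$ be the union of the remaining components. For $n \ne 0$, we have shown that $Uz^n \subseteq V$. Additionally, the vertex of $T_y$ nearest to any given vertex of $Vy^n$ is $vy^n \ne v$, and so $Vy^n \subseteq U$. Lemma~\ref{lem:pingpong} now implies that $G$ is free, a contradiction.
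\end{proof}

A directed path in $T$ \emph{rises} at an interior vertex $v$ if it leaves $v$ by a larger edge than the one by which it arrives, and \emph{falls} at $v$ otherwise. We call a path or line \emph{uniform} if it rises at all of its interior $A$-vertices, or falls at all of them. This property is independent of the chosen direction, is preserved by $G$, and passes to subpaths.

\begin{lem}
\label{lem:uniform}
Let $G$ and $T$ be as in Assumption~\ref{assump:amalgam}. Suppose that $G = \langle x,y \rangle$, where $\ell(x) = 2$ and $y$ is hyperbolic. Then the line $T_y$ is uniform.
\end{lem}

\begin{proof}
Choose $j \in \Z$ so that $z := x^jy$ has $\ell(z)$ as small as possible, and note that $G = \langle x,z \rangle$. Suppose that $z$ is hyperbolic, so that $\ell(z) \ge 2$. Since $G$ is not free, Proposition~\ref{prop:trees}\ref{trees3} shows that $T_x \cap T_z$ contains a path of length $2$. Let $p$ and $q$ be its ends, with $z$ translating from $p$ towards $q$. Then $p = qx^\varepsilon$ for some $\varepsilon \in \{1,-1\}$, and so $\ell(x^\varepsilon z) \le d(q,pz) = \ell(z)-2$. This contradicts the choice of $j$. Hence $z$ is elliptic, and in particular $j \ne 0$.

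By Lemma~\ref{lem:meet}\ref{meet2}, each element $xz^n$ is hyperbolic, and so $\ell(xz^n) \ge 2 = \ell(x)$. Thus Lemma~\ref{lem:edge} yields an edge $e$ of $T_x$ fixed by $z$. Now, $y = x^{-j}z$ maps $ex^j$ to $e$, preserving the direction along $T_x$. By Proposition~\ref{prop:trees}\ref{trees2}, $T_y$ contains the subpath $P$ of $T_x$ whose first and last edges are $ex^j$ and $e$, and $\ell(y) = 2|j|$.

As $\langle x \rangle$ acts transitively by translations on the $A$-vertices of $T_x$, the line $T_x$ is uniform, and hence so is $P$. The $2|j|$ interior vertices of $P$ represent all orbits of $\langle y \rangle$ on the vertices of $T_y$. Therefore, $T_y$ is uniform.
\end{proof}

\begin{prop}
\label{prop:upper}
Let $G$, $A$ and $C$ be as in Assumption~\ref{assump:amalgam}. Then $s(G) \le 1$. Moreover, if some element of $A$ fixes no right coset of $C$ in $A$, then $s(G) = 0$.
\end{prop}

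\begin{proof}
Let $v_0$ and $v_1$ be the adjacent vertices of $T$ with stabilisers $A$ and $B$, respectively, and let $z \in A \setminus C$. Then $T_z$ contains $v_0$ but not $v_1$. Since the edge orders have no largest or smallest elements, there is a path $P = (v_0,v_1,\ldots,v_6)$ that rises at $v_2$ and falls at $v_4$.

The product $x$ of an element of $A \setminus C$ and an element of $B \setminus C$ satisfies $\ell(x) = 2$. Each $A$-vertex of $T_x$ lies on an edge outside $T_x$, and $G$ is transitive on edges. Hence, after replacing $x$ by a conjugate, we may assume that $T_x$ contains $v_6$ but not $v_5$. Every subtree that meets both $T_z$ and $T_x$ now contains $P$.

Suppose that $\langle x,y \rangle = \langle z,y \rangle = G$ for some $y \in G$. By Lemma~\ref{lem:meet}\ref{meet2}, $y$ is hyperbolic, and $T_y$ meets both $T_z$ and $T_x$. Thus $T_y$ contains the non-uniform path $P$, contradicting Lemma~\ref{lem:uniform}. Hence $s(G) \le 1$.

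Finally, suppose that $a \in A$ fixes no right coset of $C$ in $A$, so that $a \ne 1$ and $T_a = \{v_0\}$. If $G = \langle y,a \rangle$, then we may choose $y$ with $\ell(y)$ minimal, and Lemma~\ref{lem:edge} shows that $a$ fixes an edge. This is a contradiction, and so $s(G) = 0$.
\end{proof}

\section{Free groups acting on ordered sets}
\label{sec:free}

We next construct a relatively convex subgroup of a free group, with a basis whose elements satisfy many prescribed equations.

Fix $\sigma \in \{0,1\}$. Each free group $A$ in this section has a chosen basis containing two distinguished letters $a$ and $b$. If $\sigma = 1$, then let $\mathcal{R}(A)$ be the set of all roots in $A$. If $\sigma = 0$, then let $\mathcal{R}(A)$ be the set of roots that are not conjugate to $a$ or $a^{-1}$.

Suppose that $C$ is the stabiliser of a point $o$ in an ordered $A$-set. We say that $g \in A \setminus C$ has \emph{positive sign} if $og > o$, and \emph{negative sign} otherwise. Note that $g$ and $g^{-1}$ have opposite signs. A \emph{block} is a sequence of distinct elements of $C$, together with one of the following types.

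\begin{itemize}
\item Type $\mathrm{I}(g,h)$, where $g,h \in A \setminus C$ have the same sign: a pair $(c,c')$ with $c' = g^{-1}ch$.
\item Type $\mathrm{II}(r,g)$, where $r \in \mathcal{R}(A)$ and $g \in A \setminus C$: a single element $c$, which is conjugate in $A$ to $r$ and satisfies $c^g \notin C$.
\item Type $\mathrm{III}(u,g,n)$, where $u,g \in A \setminus C$, $gug^{-1} \in C$ and $n \ge 1$: an infinite sequence $(c,c',e_1,e_2,\ldots)$, with $c' = c^g$ and $e_j \in \langle (c')^n,u^n \rangle$ for all $j$.
\end{itemize}

\begin{prop}
\label{prop:blocks}
There exist a countable free group $A$, a transitive ordered $A$-set $\Omega$, and a point $o \in \Omega$ with stabiliser $C < A$, such that the following hold.
\begin{enumerate}
\item \label{blocks1} Some basis $\mathcal{C}$ for $C$ contains a family of pairwise disjoint blocks, with infinitely many of each type (for each choice of parameters).
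\item \label{blocks2} If $\sigma = 0$, then $a$ has no fixed point in $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
We build ascending chains of free groups $A_i$, transitive ordered $A_i$-sets $\Omega_i \ni o$, and bases $\mathcal{C}_i$ for the stabilisers $C_i$ of $o$. Let $A_0$ be free on $\{a,b\}$, and let $\Omega_0 := A_0$, ordered as in Proposition~\ref{prop:free}\ref{free1}, with $A_0$ acting by right multiplication. Set $o := 1$, so that $C_0 = 1$ and $\mathcal{C}_0 = \varnothing$.

Suppose that stage $i$ is complete, and that we are given a type with parameters in $A_i$. Let $A_{i+1} := A_i * \langle t \rangle$, where $t$ is a new letter. In each case below, we specify a countable ordered $A_i$-set $\Delta \supseteq \Omega_i$ and an order-preserving partial map $f$. We then apply Lemma~\ref{lem:extend}, and define $\Omega_{i+1}$ to be the $A_{i+1}$-orbit of $o$ in $\Delta^*$. Write $\Sigma_i$ for the Schreier graph of $\Omega_i$. We will find a connected subgraph of $\Sigma_{i+1}$ whose fundamental group has a basis containing $\mathcal{C}_i$ and, disjoint from $\mathcal{C}_i$, a block of the given type. By Proposition~\ref{prop:free}\ref{free3}, this basis extends to a basis $\mathcal{C}_{i+1}$ for $C_{i+1}$.

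\medskip

\noindent \textbf{Case (a)}: type $\mathrm{I}(g,h)$. Let $\Delta := \Omega_i$, and let $f$ fix $o$ and map $og^{-1}$ to $oh^{-1}$. This map preserves order, as $g$ and $h$ have the same sign. Add to $\Sigma_i$ the two $t$-edges determined by $f$. The fundamental group of the resulting graph is freely generated by $\mathcal{C}_i$, $t$ and $g^{-1}th$. The required block is $(t,g^{-1}th)$.

\medskip

\noindent \textbf{Case (b)}: type $\mathrm{II}(r,g)$. Let $K$ be the conjugacy class of $r$ in $A_i$. By Proposition~\ref{prop:free}\ref{free1}--\ref{free2}, $K$ is an ordered $A_i$-set under conjugation, the point $r$ has stabiliser $\langle r \rangle$, and the element $r$ fixes no other point of $K$. As $K$ is transitive and has more than one point, it has no largest or smallest point.

Let $\Delta$ be the disjoint union of $\Omega_i$ and $K$, with each point of $K$ larger than each point of $\Omega_i$. Let $f$ map $o$ to $r \in K$, and map $og^{-1}$ to a point of $K \setminus \{r\}$ chosen so that $f$ preserves order. Then $c := trt^{-1}$ fixes $o$ and moves $og^{-1}$, and so $c^g \notin C_{i+1}$. Join $\Sigma_i$ to the Schreier graph of the $A_i$-set $K$ by the $t$-edge from $o$ to $r$. The fundamental group of the resulting graph is freely generated by $\mathcal{C}_i$ and $c$, and $c$ is the required block.

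\medskip

\noindent \textbf{Case (c)}: type $\mathrm{III}(u,g,n)$. Here, $u$ moves $o$ and fixes $og$. Hence the sequence $o,ou,ou^2,\ldots$ is strictly monotone, and all of its terms lie strictly on the same side of $og$. Let $\Delta := \Omega_i$, and let $f$ fix $o$ and $og$, and map $ou^j$ to $ou^{j+1}$ for each $j \ge 1$. Then $f$ preserves order.

Add to $\Sigma_i$ all $t$-edges determined by $f$. The fundamental group of the resulting graph is freely generated by $\mathcal{C}_i$, $gtg^{-1}$, $t$, and the elements $b_j := u^jtu^{-j-1}$ for $j \ge 1$. We obtain another basis by replacing $b_{jn}$, for each $j \ge 1$, with
\[
e_j := b_{jn}b_{jn+1} \cdots b_{jn+n-1} = u^{jn}t^nu^{-(j+1)n} \in \langle t^n,u^n \rangle.
\]
The required block is $(gtg^{-1},t,e_1,e_2,\ldots)$.

\medskip

Now, $A_i$ is a free factor of $A_{i+1}$, and $\Omega_i$ is an ordered $A_i$-subset of $\Omega_{i+1}$. Hence passing to a later stage does not change the sign of an element, or whether it fixes $o$, or whether it lies in $\mathcal{R}(A_i)$. As each $A_i$ is countable, we can schedule the stages so that each type that becomes available is treated infinitely often. Let $A$, $\Omega$, $C$ and $\mathcal{C}$ be the unions of the respective chains. Then (i) holds, and $C < A$ since $C \cap A_0 = 1$.

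Finally, suppose that $\sigma = 0$. The element $a$ has no fixed point in $\Omega_0$. It also has none in any set $K$ from Case (b), as $r$ is a root that is not conjugate to $a^{\pm 1}$. Thus (ii) follows by induction from the last part of Lemma~\ref{lem:extend}.
\end{proof}

The next lemma shows in particular that $C$ is a maximal subgroup of $A$.

\begin{lem}
\label{lem:maximal}
Let $A$ and $C$ be as in Proposition~\ref{prop:blocks}, and let $g \in A \setminus C$. For each $h \in A \setminus C$ with the same sign as $g$, choose a block of type $\mathrm{I}(g,h)$. Then $g$ and the entries of these blocks generate $A$.
\end{lem}

\begin{proof}
If $(c,c')$ has type $\mathrm{I}(g,h)$, then $h = c^{-1}gc'$. Thus the subgroup in question contains each element with the same sign as $g$. Taking inverses, we see that it contains $A \setminus C$, which generates $A$.
\end{proof}

\section{Simple groups of spread zero or one}
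\label{sec:simple}

Let $A$, $C$ and $\mathcal{C}$ be as in Proposition~\ref{prop:blocks}, and let $(B,D,\mathcal{D})$ be a second copy of $(A,C,\mathcal{C})$. From now on, all blocks are taken from the family in Proposition~\ref{prop:blocks}\ref{blocks1}, or from its copy in $B$. We will pair elements of $\mathcal{C}$ with elements of $\mathcal{D}$, so that identifying paired elements creates many generating pairs.

A \emph{task} is a tuple $(w_1,\ldots,w_{2m};r_A,r_B,n)$, where $m,n \ge 1$, $r_A \in \mathcal{R}(A)$, $r_B \in \mathcal{R}(B)$, and $w_i$ lies in $A \setminus C$ for odd $i$ and in $B \setminus D$ for even $i$. There are countably many tasks. We can therefore divide the blocks of each type, in each of $A$ and $B$, into infinite pools: one pool for each task, and one further pool of \emph{spare} blocks.

Given a task as above, set $w_{i+2m} := w_i$ for $1 \le i \le 2m$, and choose the following distinct blocks from the pools assigned to it.
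\begin{enumerate}[label={(\alph*)}]
\item A block $c_1'$ in $A$ of type $\mathrm{II}(r_A,w_1^{-1})$. Let $z := w_1c_1'w_1^{-1} \in A \setminus C$.
\item A block $c_{4m}$ in $B$ of type $\mathrm{II}(r_B,w_{2m})$. Let $u := w_{2m}^{-1}c_{4m}w_{2m} \in B \setminus D$.
\item A block $(c_{2m},c_{2m}',e_1,e_2,\ldots)$ in $B$ of type $\mathrm{III}(u,w_{2m},n)$.
\item For each $i \ne 2m$ with $1 < i < 4m$, a block $(c_i,c_i')$ of type $\mathrm{I}(w_i,w_i)$, in the factor that contains $w_i$.
\item For each $h \in A \setminus C$ with the same sign as $z^n$, a block in $A$ of type $\mathrm{I}(z^n,h)$. List all entries of these blocks as $f_1,f_2,\ldots$.
\end{enumerate}
Note that $z^n \notin C$ and $u^n \notin D$, by relative convexity. We now pair
\[
c_i' \text{ with } c_{i+1} \quad (1 \le i < 4m), \qquad \text{and} \qquad f_j \text{ with } e_j \quad (j \ge 1).
\]
Each pair consists of an element of $\mathcal{C}$ and an element of $\mathcal{D}$. Since distinct tasks use distinct pools, no element is paired twice.

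After doing this for every task, choose one spare block in $B$ of each type $\mathrm{I}(g,h)$, and pair the entries of these blocks with distinct entries of spare blocks in $A$. We do so in a way that leaves infinitely many elements of each of $\mathcal{C}$ and $\mathcal{D}$ unpaired. Let $\widetilde{G}$ be the quotient of $A * B$ obtained by identifying the two members of each pair.

\begin{lem}
\label{lem:generate}
Let $(w_1,\ldots,w_{2m};r_A,r_B,n)$ be a task, let $x := w_1 \cdots w_{2m}$, and let $z$ be as in \textnormal{(a)}. Then the images of $x$ and $z^n$ generate $\widetilde{G}$. Moreover, the images of $z$, $r_A$ and $r_B$ are conjugate in $\widetilde{G}$.
\end{lem}

\begin{proof}
We use the same notation for elements of $A * B$ and their images. We have $z^{w_1} = c_1'$, and $c_i^{w_i} = c_i'$ for $1 < i < 4m$. It follows by induction that $z^{w_1 \cdots w_i} = c_i' = c_{i+1}$ for $1 \le i < 4m$. In particular,
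\[
z^x = c_{2m}' \qquad \text{and} \qquad z^{x^2} = c_{4m}^{w_{4m}} = u.
\]
As $z$ is conjugate to $r_A$, and $u$ is conjugate to $r_B$, the second claim follows.

Now let $H := \langle x,z^n \rangle$. Then $H$ contains $(c_{2m}')^n$ and $u^n$, and so (c) shows that $H$ contains $e_j = f_j$ for all $j$. By (e) and Lemma~\ref{lem:maximal}, $H$ contains the image of $A$. Hence $H$ contains the entries of the chosen spare blocks in $B$. Applying Lemma~\ref{lem:maximal} to $u^n \in B \setminus D$, we conclude that $H$ also contains the image of $B$. Thus $H = \widetilde{G}$.
\end{proof}

Our pairing extends to a bijection $\varphi: \mathcal{C} \to \mathcal{D}$ in $2^{\aleph_0}$ ways. Each such $\varphi$ induces an isomorphism from $C$ to $D$, and we let $G_\varphi := A *_C B$ be the corresponding amalgam. This is a quotient of $\widetilde{G}$, and so the conclusions of Lemma~\ref{lem:generate} hold in $G_\varphi$.

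\begin{lem}
\label{lem:simple}
Let $G := G_\varphi$, with $\varphi$ as above.
\begin{enumerate}
\item \label{simple1} $G$ is $2$-generated, torsion-free and simple.
\item \label{simple2} If $\sigma = 1$, then $s(G) \ge 1$ and $\Gamma(G)$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G$ is $2$-generated by Lemma~\ref{lem:generate}, and is torsion-free as it is an amalgam of free groups. Let $X$ be the set of $G$-conjugates of the products $w_1 \cdots w_{2m}$ arising from tasks, and let $Y$ be the set of $G$-conjugates of positive powers of elements of $\mathcal{R}(A) \cup \mathcal{R}(B)$. By Lemma~\ref{lem:generate},
\begin{equation}
\label{eq:classes}
\text{for all $x \in X$ and $y \in Y$, there exists $g \in G$ such that } \langle x,y^g \rangle = G. \tag{$*$}
\end{equation}
By cyclic reduction in the amalgam, each element of $G \setminus X$ is conjugate to an element of $A$ or $B$. Hence if $\sigma = 1$, then $X \cup Y = G \setminus \{1\}$. If instead $\sigma = 0$, then each element outside $X \cup Y$ is conjugate to a power of $a$, or of its copy in $B$.

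\medskip

\noindent (i) Let $N$ be a nontrivial normal subgroup of $G$. We claim that $N$ meets $X \cup Y$. By the previous paragraph and symmetry, we may assume that $a^n \in N$ for some $n \ne 0$. Then $N$ contains $[a^n,b]$. This is a nontrivial element of the derived subgroup of $A$, and so it is not conjugate in $A$ to a power of $a$. It therefore lies in $Y$, proving the claim. It now follows from \eqref{eq:classes} that $G/N$ is cyclic.

By Lemma~\ref{lem:generate}, all elements of $\mathcal{R}(A) \cup \mathcal{R}(B)$ are conjugate in $G$. One of them is $[a,b]$, which lies in $N$, and so $N$ contains them all. The set $\mathcal{R}(A)$ generates $A$, as it contains $ab$ and each letter other than $a$. Similarly, $\mathcal{R}(B)$ generates $B$. Thus $N = G$.

\medskip

\noindent (ii) Since $X \cup Y = G \setminus \{1\}$, we obtain $s(G) \ge 1$ from \eqref{eq:classes}. We next use an observation that appears in \cite{LN}. The group $G$ permutes the components of $\Gamma(G)$ by conjugation, and the component containing an edge $\{x,y\}$ is stabilised by both $x$ and $y$, hence by $G$. Thus each component is a union of conjugacy classes. By \eqref{eq:classes}, each element of $X$ lies in the same component as each element of $Y$, and so $\Gamma(G)$ is connected.
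\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $G := G_\varphi$. By Lemma~\ref{lem:simple}\ref{simple1}, $G$ is $2$-generated, torsion-free and simple. In particular, it is not free, and so it satisfies Assumption~\ref{assump:amalgam}. If $\sigma = 0$, then Propositions~\ref{prop:blocks}\ref{blocks2} and~\ref{prop:upper} give $s(G) = 0$.

If $\sigma = 1$, then Proposition~\ref{prop:upper} and Lemma~\ref{lem:simple}\ref{simple2} show that $s(G) = 1$ and that $\Gamma(G)$ is connected. In this case, there are distinct vertices $x$ and $z$ with no common neighbour. They are not adjacent, as otherwise $xz$ would be a common neighbour. Hence $\Gamma(G)$ has diameter greater than $2$.

It remains to count isomorphism types. As $B$ embeds in $G_\varphi$, elements $c \in \mathcal{C}$ and $d \in \mathcal{D}$ are equal in $G_\varphi$ if and only if $d = \varphi(c)$. Thus the $2^{\aleph_0}$ natural maps $\widetilde{G} \to G_\varphi$ have distinct kernels. However, $\widetilde{G}$ is $2$-generated by Lemma~\ref{lem:generate}, and so it admits only countably many homomorphisms to any given countable group. The groups $G_\varphi$ therefore fall into $2^{\aleph_0}$ isomorphism classes.
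\end{proof}

Our construction uses infinitely many relations, and always yields a connected graph when $\sigma = 1$. It therefore leaves the following question unanswered.

\begin{ques}
Is there a finitely presented group of spread $1$? Is there a group of spread $1$ whose generating graph is not connected?
\end{ques}

\section{Metabelian groups with disconnected generating graphs}
\label{sec:metabelian}

We now turn to Theorem~\ref{thm:components}. Our groups have an abelian normal subgroup with quotient $\Z^2$. This non-cyclic quotient is the union of its three subgroups of index $2$, and we attach a congruence to each of them.

\begin{assump}
\label{assump:numbers}
Let $e$ be a positive integer, let $q_1,q_2,q_3 > 1$ be odd integers, and let $\lambda$ and $\mu$ be non-zero integers. Set $R := \Z[1/(\lambda\mu)]$ and $M := \langle \lambda,\mu \rangle \le R^\times$, and assume that the following hold:
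\begin{enumerate}
\item \label{num1} for each $i$, if $2^k \equiv \pm 1 \pmod{q_i}$, then $e$ divides $k$;
\item \label{num2} $(\lambda,\mu)$ is congruent to $(1,-1)$, $(-1,1)$ and $(-1,-1)$ modulo $q_1$, $q_2$ and $q_3$, respectively;
\item \label{num3} $\gcd(\lambda-1,\mu-1) = 1$; and
\item \label{num4} $M \cong \Z^2$ and $R^\times = \langle -1 \rangle \times \langle 2 \rangle \times M$.
\end{enumerate}
Additionally, let $G$ be the group of all matrices $(m,\alpha) := \left(\begin{smallmatrix} m & \alpha \\ 0 & 1 \end{smallmatrix}\right)$ with $m \in M$ and $\alpha \in R$.
\end{assump}

The subgroup $N := \{(1,\alpha) \mid \alpha \in R\}$ is abelian and normal in $G$, and $G/N \cong M$. Hence $G$ is metabelian. For elements $x = (m,\alpha)$ and $y = (m',\beta)$ of $G$, let
\[
\delta(x,y) := (m-1)\beta - (m'-1)\alpha.
\]
A direct calculation gives $xyx^{-1}y^{-1} = (1,\delta(x,y))$.

\begin{lem}
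\label{lem:pairs}
Let $G$ be as in Assumption~\ref{assump:numbers}. Then $x = (m,\alpha)$ and $y = (m',\beta)$ generate $G$ if and only if $\langle m,m' \rangle = M$ and $\delta(x,y) \in R^\times$.
\end{lem}

\begin{proof}
Let $H := \langle x,y \rangle$. We may assume that $\langle m,m' \rangle = M$, i.e., that $HN = G$. Then the $2$-generated abelian group $H/H'$ maps onto $H/(H \cap N) \cong \Z^2$, and so $H \cap N = H'$. This is the normal closure in $H$ of $(1,\delta(x,y))$. Conjugation by $H$ acts on $N$ as multiplication by $M$, and $M$ generates $R$ additively. Thus $H \cap N = \{(1,\gamma) \mid \gamma \in \delta(x,y)R\}$, which is equal to $N$ if and only if $\delta(x,y)$ is a unit.
\end{proof}

\begin{prop}
\label{prop:components}
Let $G$ and $e$ be as in Assumption~\ref{assump:numbers}. Then $G$ is $2$-generated and finitely presented, and $\Gamma^+(G)$ has at least $e$ connected components.
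\end{prop}

\begin{proof}
By Assumption~\ref{assump:numbers}\ref{num4}, we can define a homomorphism $\chi: R^\times \to \Z/e\Z$ by setting $\chi(\pm 2^km) := k + e\Z$ for $k \in \Z$ and $m \in M$. By \ref{num2}, $R/q_iR \cong \Z/q_i\Z$ for each $i$, and the image of $M$ in this ring is $\{1,-1\}$. It therefore follows from \ref{num1} that two units of $R$ have the same image under $\chi$ whenever they are congruent modulo some $q_i$.

Using Lemma~\ref{lem:pairs}, give each edge $\{x,y\}$ of $\Gamma^+(G)$ the label $\chi(\delta(x,y))$. This is well defined, as $\delta(y,x) = -\delta(x,y)$ and $\chi(-1) = 0$.

We claim that all edges at a given vertex $x = (m,\alpha)$ have the same label. Write $m = \lambda^j\mu^k$. Modulo $q_1$, $q_2$ and $q_3$, the element $m$ is congruent to $(-1)^k$, $(-1)^j$ and $(-1)^{j+k}$, respectively. Hence we can fix $i$ such that $m \equiv 1 \pmod{q_i}$. If $y = (m',\beta)$ is a neighbour of $x$, then $\langle m,m' \rangle = M$, and so $m' \equiv -1 \pmod{q_i}$. Thus
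\[
\delta(x,y) \equiv 2\alpha \pmod{q_i}.
\]
The right-hand side does not depend on $y$, and the claim follows. Consequently, the label is constant on the edges of each component.

By \ref{num3}, for each $k \ge 0$ there exist integers $\alpha$ and $\beta$ such that $(\lambda-1)\beta - (\mu-1)\alpha = 2^k$. Lemma~\ref{lem:pairs} shows that $(\lambda,\alpha)$ and $(\mu,\beta)$ generate $G$, and the corresponding edge has label $k + e\Z$. Hence $G$ is $2$-generated, and $\Gamma^+(G)$ has at least $e$ components.

Finally, the group
\[
E := \langle v,g,h \mid gh = hg,\ gvg^{-1} = v^\lambda,\ hvh^{-1} = v^\mu \rangle
\]
maps onto $G$ via $v \mapsto (1,1)$, $g \mapsto (\lambda,0)$ and $h \mapsto (\mu,0)$. The normal closure $V$ of $v$ in $E$ is the ascending union of the cyclic groups $\langle (gh)^{-k}v(gh)^k \rangle$ for $k \ge 0$, and so it maps isomorphically onto $N$. Additionally, $E/V \cong \Z^2$ maps isomorphically onto $G/N$. Thus $E \cong G$, and $G$ is finitely presented.
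\end{proof}

\begin{eg}
Let $e := 2$, $(q_1,q_2,q_3) := (5,13,29)$, $\lambda := 376 = 2^3 \cdot 47$ and $\mu := -1741$. Modulo each of the primes $q_i$, the integer $-1$ is a square and $2$ is not, and so Assumption~\ref{assump:numbers}\ref{num1} holds. Conditions \ref{num2} and \ref{num3} are easily checked, and \ref{num4} holds because $47$ and $1741$ are prime. Hence $\Gamma^+(G)$ is not connected for the $2$-generated group
\[
G = \langle v,g,h \mid gh = hg,\ gvg^{-1} = v^{376},\ hvh^{-1} = v^{-1741} \rangle.
\]
This group is finitely generated and linear, hence residually finite. Nevertheless, $\Gamma^+(Q)$ is connected for each non-cyclic finite quotient $Q$ of $G$, by \cite{CL}.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
By Proposition~\ref{prop:components}, it suffices to satisfy Assumption~\ref{assump:numbers} with $e \ge n$. Let $e \ge n$ be a power of $2$, and let
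\[
q_1 := 2^e+1, \qquad q_2 := 2^{2e}+1, \qquad q_3 := 2^{4e}+1.
\]
These are distinct Fermat numbers, and so are pairwise coprime. The multiplicative orders of $2$ modulo $q_1$, $q_2$ and $q_3$ are $2e$, $4e$ and $8e$, respectively, and \ref{num1} follows.

By the Chinese Remainder Theorem and Dirichlet's theorem on primes in arithmetic progressions, there is an odd prime $p$ such that $\lambda := 2p$ is congruent to $1$ modulo $q_1$ and to $-1$ modulo $q_2q_3$. Then $\lambda-1$ is odd, divisible by $q_1$, and coprime to $q_2q_3$. Hence there is also a prime $\mu > p$ that is congruent to $-1$ modulo $(\lambda-1)q_3$ and to $1$ modulo $q_2$. Condition \ref{num2} is now clear, and \ref{num3} holds since $\mu-1 \equiv -2$ modulo the odd integer $\lambda-1$. Finally, $R^\times = \langle -1 \rangle \times \langle 2 \rangle \times \langle p \rangle \times \langle \mu \rangle$, and replacing the generator $p$ by $\lambda = 2p$ gives \ref{num4}.
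\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} C.~Acciarri and A.~Lucchini. The generating graph of infinite abelian groups. \emph{Bull. Aust. Math. Soc.}, 100:68--75, 2019.

\bibitem{ALprof} C.~Acciarri and A.~Lucchini. The generating graph of a profinite group. \emph{Arch. Math. (Basel)}, 115:359--366, 2020.

\bibitem{ADS} Y.~Antol\'in, W.~Dicks, and Z.~\v{S}uni\'c. Left relatively convex subgroups. In \emph{Topological methods in group theory}, London Math. Soc. Lecture Note Ser. 451. Cambridge Univ. Press, 2018.

\bibitem{BW} J.~L. Brenner and J.~Wiegold. Two-generator groups. I. \emph{Michigan Math. J.}, 22:53--64, 1975.

\bibitem{BGH} T.~C. Burness, R.~M. Guralnick, and S.~Harper. The spread of a finite group. \emph{Ann. of Math. (2)}, 193:619--687, 2021.

\bibitem{Camm} R.~Camm. Simple free products. \emph{J. London Math. Soc.}, 28:66--76, 1953.

\bibitem{Cox} C.~G. Cox. On the spread of infinite groups. \emph{Proc. Edinb. Math. Soc. (2)}, 65:214--228, 2022.

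\bibitem{CL} E.~Crestani and A.~Lucchini. The generating graph of finite soluble groups. \emph{Israel J. Math.}, 198:63--74, 2013.

\bibitem{CM} M.~Culler and J.~W. Morgan. Group actions on $\mathbb{R}$-trees. \emph{Proc. London Math. Soc. (3)}, 55:571--604, 1987.

\bibitem{DH} C.~Donoven and S.~Harper. Infinite $\frac{3}{2}$-generated groups. \emph{Bull. Lond. Math. Soc.}, 52:657--673, 2020.

\bibitem{Freedman} S.~D. Freedman. The non-commuting, non-generating graph of a non-simple group. \emph{Algebr. Comb.}, 6:1395--1418, 2023.

\bibitem{Guba} V.~S. Guba. A finitely generated simple group with free $2$-generated subgroups. \emph{Sib. Math. J.}, 27:670--684, 1986.

\bibitem{Guyot} L.~Guyot. Generators of split extensions of Abelian groups by cyclic groups. \emph{Groups Geom. Dyn.}, 12:765--802, 2018.

\bibitem{Harper} S.~Harper. The spread of finite and infinite groups. arXiv:2210.09635, 2022.

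\bibitem{KW} I.~Kapovich and R.~Weidmann. Two-generated groups acting on trees. \emph{Arch. Math. (Basel)}, 73:172--181, 1999.

\bibitem{Lucchini} A.~Lucchini. The diameter of the generating graph of a finite soluble group. \emph{J. Algebra}, 492:28--43, 2017.

\bibitem{LN} A.~Lucchini and D.~Nemmi. On the connectivity of the generating and rank graphs of finite groups. arXiv:2405.16427, 2024.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial group theory}. Springer, 1977.

\bibitem{NeumannOrd} B.~H. Neumann. On ordered groups. \emph{Amer. J. Math.}, 71:1--18, 1949.

\bibitem{Neumann} B.~H. Neumann. On a question of Gasch\"utz. \emph{Arch. Math. (Basel)}, 7:87--90, 1956.

\bibitem{Romankov} V.~A. Roman'kov. The Tennant--Turner swap conjecture. \emph{Algebra and Logic}, 34:249--257, 1995.

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{TT} R.~F. Tennant and E.~C. Turner. The swap conjecture. \emph{Rocky Mountain J. Math.}, 22:1083--1095, 1992.

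\end{thebibliography}

\end{document}
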